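\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Q}{\mathcal Q_\delta^{1/2}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfS}{\mathsf S}
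\newcommand{\td}{\tilde\delta}
\newcommand{\ub}{\bar u}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Fluctuation dynamics in randomly advected Navier--Stokes equations\\ at and beyond critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations on $\T^d$, $d=2,3$, advected by an Ornstein--Uhlenbeck field with amplitude $\eps^{-1}$, correlation time $\eps^2$ and correlation length $\delta$. Debussche and Hofmanov\'a obtained a law of large numbers for $\eps=o(\delta)$ and, in two dimensions, Gaussian fluctuations for $\eps=o(\delta^{1+\iota})$. We prove both results, in both dimensions, with no restriction on the relative size of $\eps$ and $\delta$. This includes the critical case $\eps=\delta$, which was left open. The enhanced viscosity is a continuous function of $\eps/\delta$ given by a cell problem. Around the Navier--Stokes flow with this viscosity, and with no further correction, the fluctuations of order $\delta^{d/2}$ solve a linearized equation driven by space-time white noise. The fluctuation theorem holds for all finite energy data if $d=2$, and as long as the limit flow is smooth if $d=3$.

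\smallskip
\noindent\textbf{Keywords:} Navier--Stokes equations, random advection, critical scaling, enhanced diffusion, Gaussian fluctuations
\end{abstract}

\tableofcontents

\section{Introduction}

Small-scale random stirring has two effects on a large-scale flow. On average it increases the viscosity, and around this average it leaves a weak noise. The eddy viscosity depends on how the lifetime of an eddy compares with the time that molecular viscosity needs to act across it. For short-lived eddies it is given by a Green--Kubo formula. When the two times are comparable, transport, diffusion and pressure interact at leading order, and there is no small parameter in which to expand.

We study this question for the model of Debussche and Hofmanov\'a \cite{DH}. For $\eps,\delta\in(0,1]$ and $d=2,3$, consider on $\T^d$
\begin{equation}\label{eq:u}
\partial_tu^{\eps,\delta}+u^{\eps,\delta}\cdot\nabla u^{\eps,\delta}+\nabla p^{\eps,\delta}
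=\Delta u^{\eps,\delta}+\eps^{-1}m\cdot\nabla u^{\eps,\delta},\quad \dv u^{\eps,\delta}=0,\quad u^{\eps,\delta}(0)=u_0 .
\end{equation}
The initial condition belongs to the space $H$ of mean- and divergence-free $L^2$ vector fields. The field $m=m^{\eps,\delta}$ is the stationary solution of
\begin{equation}\label{eq:m}
dm=-\eps^{-2}m\,dt+\eps^{-1}\Q dW .
\end{equation}
Here $W$ is a two-sided cylindrical Wiener process on $H$, and $\Q$ is the Fourier multiplier $\delta^{d/2}\hat K(\delta k)$, where $K\in C_c^\infty(\R^d)$ is real and radial and $\hat K(q)=\int K(x)e^{-iq\cdot x}dx$. Thus the kernel is first rescaled and then periodized, as in the computations of \cite{DH}. The choice $\eps=\delta$ corresponds to the parabolic rescaling of a fixed environment and is called critical.

By a solution of \eqref{eq:u} we mean a weak solution, adapted to a filtration for which $W$ is a Wiener process, such that
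\begin{equation}\label{eq:energy}
\|u_t^{\eps,\delta}\|_{L^2}^2+2\int_0^t\|\nabla u_s^{\eps,\delta}\|_{L^2}^2ds\le\|u_0\|_{L^2}^2,\qquad t\in[0,T].
\end{equation}
Such solutions exist, and they are unique if $d=2$. In \cite[Theorems 1.1 and 1.3]{DH}, a law of large numbers is obtained for $\eps=o(\delta)$, and a central limit theorem for $d=2$ and $\eps=o(\delta^{1+\iota})$, $\iota>0$. The critical case, the fluctuations under the sole assumption $\eps=o(\delta)$, and the fluctuations in $d=3$ are not covered there.

Our first result identifies the limit in every regime. It solves
\begin{equation}\label{eq:lim}
\partial_t\ub^r+\ub^r\cdot\nabla\ub^r+\nabla p=(1+\nu(r))\Delta\ub^r,\quad\dv\ub^r=0,\quad\ub^r(0)=u_0,
\end{equation}
where $\nu:[0,\infty]\to[0,\infty)$ is defined by the cell problem of Section~\ref{s:cell}. This function is continuous, and for some $c=c(K,d)>0$,
\begin{equation}\label{eq:nu}
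c\,\nu_1(r)\le\nu(r)\le\nu_1(r):=\frac{c_d}{(2\pi)^d}\int_{\R^d}\frac{\hat K(q)^2\,dq}{1+r^2|q|^2},\qquad\nu(0)=c_d\|K\|_{L^2}^2,
\end{equation}
with $c_2=1/16$ and $c_3=1/5$. So $\nu(0)$ is the Green--Kubo value of \cite{DH}, $\nu(\infty)=0$, and $0<\nu(r)<\nu(0)$ for $0<r<\infty$ if $K\neq0$.

\begin{theorem}\label{t:1}
Let $d=2,3$, $u_0\in H$, and let $\eps,\delta\to0$ along a sequence with $\eps/\delta\to r\in[0,\infty]$. The laws of any solutions $u^{\eps,\delta}$ are tight in $L^2(0,T;H)$, and every limit point is concentrated on weak solutions of \eqref{eq:lim}. If $d=2$, then $u^{\eps,\delta}\to\ub^r$ in probability.
\end{theorem}

Our main result describes the fluctuations.

\begin{theorem}\label{t:2}
Let $\eps,\delta\to0$ with $\eps/\delta\to r\in[0,\infty]$. Assume either that $d=2$ and $u_0\in H$, or that $d=3$ and \eqref{eq:lim} has a smooth solution on $[0,T]$. Then, for any solutions $u^{\eps,\delta}$ and every $\beta>d/2-1$,
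\[
\E\Big\|\frac{u^{\eps,\delta}-\ub^{\eps/\delta}}{\delta^{d/2}}-z\Big\|_{L^2(0,T;H^{-\beta})}^2\to0 ,
\]
where, with $\chi=\hat K(0)$, the Gaussian field $z$ is the mild solution of
\[
dz+[z\cdot\nabla\ub^r+\ub^r\cdot\nabla z+\nabla p_z]dt=(1+\nu(r))\Delta z\,dt+\chi\,dW\cdot\nabla\ub^r,\quad\dv z=0,\quad z(0)=0 .
\]
\end{theorem}

Every sequence $\eps,\delta\to0$ has a subsequence along which $\eps/\delta$ converges in $[0,\infty]$, so no regime is excluded. For $\eps=\delta$ the centering is the limit $\ub^1$ itself. For $r=0$ and $d=2$ we recover the statement of \cite[Theorem 1.3]{DH}, with the macroscopic correction $\ub^{\eps/\delta}-\ub^0$. Unlike the viscosity, the noise intensity $\chi$ is the same in all regimes.

Theorem~\ref{t:2} follows from estimates that are uniform in $\eps\in(0,1]$. Write $\ub=\ub^{\eps/\delta}$, and let $y$ be the Gaussian field solving
\begin{equation}\label{eq:y}
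\partial_ty+y\cdot\nabla\ub+\ub\cdot\nabla y+\nabla p_y=(1+\nu(\eps/\delta))\Delta y+\eps^{-1}m\cdot\nabla\ub,\quad\dv y=0,\quad y(0)=0 .
\end{equation}
We distinguish two cases:
\begin{itemize}
\item[(A)] $d=2$ and $u_0\in H$;
\item[(B)] $d=2,3$, and $\ub$ is bounded in $C([0,T];H^s)$ for every $s$, uniformly over the parameters considered.
\end{itemize}

\begin{theorem}\label{t:3}
Assume (A) or (B) and let $\beta>d/2-1$. There is $\gamma>0$ such that, for every $\kappa>0$ and uniformly in $\eps,\delta\in(0,1]$,
\[
\E\|u^{\eps,\delta}-\ub\|^2_{L^2(0,T;L^2)}\lesssim\delta^{2-\kappa},\qquad
\E\|u^{\eps,\delta}-\ub-y\|^2_{L^2(0,T;H^{-\beta})}\lesssim\delta^{d+\gamma}.
\]
In case (B) the second bound improves to $\delta^{4-\kappa}$ for $\beta=2$, and $u^{\eps,\delta}$ is smooth on $[0,T]$ outside an event of probability $O(\delta^j)$, for every $j$.
\end{theorem}

\begin{remark}
In $d=2$ the energy equalities for \eqref{eq:u} and \eqref{eq:lim} contain the different viscosities $1$ and $1+\nu(r)$. Hence $u^{\eps,\delta}$ cannot converge strongly in $L^2(0,T;H^1)$ if $\nu(r)>0$ and $u_0\ne0$, contrary to what is stated in \cite[Section 5.5]{DH}. Our proofs do not use such convergence, nor the theorems of \cite{DH}.
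\end{remark}

For passive scalars, homogenization in time-dependent incompressible flows under parabolic scaling is classical; see Carmona and Xu \cite{CX}, Fannjiang and Komorowski \cite{FK}, and Fehrman \cite{Fe}. We take from this theory the resolvent equation and the sector condition \cite{KLO}, and the weighted chaos estimate of Landim and Yau \cite{LY}. For a fixed correlation length, Debussche, Hug and M\'emin \cite{DHM} derive transport noise from random advection, using perturbed test functions whose Poisson equation includes the Stokes operator. Our correctors include the transport operator as well.

For transport noise that is white in time, central limit theorems were proved by Galeati and Luo \cite{GL}, Luo and Tang \cite{LT}, and Kotitsas, Luo and Maurelli \cite{KLM}. Regularity with high probability in $d=3$ under such noise is due to Flandoli and Luo \cite{FL} and Agresti \cite{Ag}.

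We also borrow ideas from quantitative elliptic homogenization. These are the use of sensitivity estimates and duality for fluctuations \cite{DGO}, and the description of the averaged operator as a Schur complement, which goes back to Sigal and Bourgain; see \cite{DGL}. The error caused by periodizing an ensemble is studied in that setting, by a different method, in \cite{CJOX}.

\subsection{Strategy of the proof}

\textbf{One corrector in place of a hierarchy.} The expansion of \cite{DH} is in powers of $\eps/\delta$. We instead invert the whole linear part of the generator. This is possible for all $\eps,\delta$, because transport satisfies a uniform sector condition relative to the sum of the Ornstein--Uhlenbeck operator and the Laplacian.

\textbf{Pathwise bounds.} The corrector is tested against the solution, with which it is correlated, so second moments are not enough. The corrector is the time integral of a semigroup. This semigroup decays exponentially in $L^2$, and a deterministic estimate for the Stokes system with drift shows that it grows at most polynomially in $L^q$. Interpolation gives all moments.

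\textbf{Sweeping.} The large-scale flow carries the small-scale part of $u^{\eps,\delta}$ across the environment. At critical scaling the resulting term is a priori of order $\delta$, which is at least the size of the fluctuations. A second corrector replaces it by its mean, whose leading part vanishes by a reflection symmetry.

\textbf{The nonlinearity.} A self-improving estimate shows that $u^{\eps,\delta}-\ub$ is of order $\delta^{1-\kappa}$ in $L^2$. Its square is therefore $o(\delta^{d/2})$ for $d\le3$, which allows us to linearize.

\subsection{Organization of the paper}

Sections~\ref{s:setup} and~\ref{s:corr} introduce the setting and the correctors. Section~\ref{s:diff} identifies the viscosity and Section~\ref{s:est} bounds the correctors. Theorem~\ref{t:1} is proved in Section~\ref{s:lln}. Section~\ref{s:dec} decomposes the fluctuations, Section~\ref{s:abs} proves the $L^2$ rate, and Section~\ref{s:sweep} treats the sweeping term. Theorems~\ref{t:2} and~\ref{t:3} are proved in Section~\ref{s:concl}. Appendix~\ref{s:app} contains the deterministic estimate.

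\section{Setup and assumptions}\label{s:setup}

\subsection{Notations}

Let $\T^d=\R^d/2\pi\Z^d$, $\|\cdot\|_q=\|\cdot\|_{L^q(\T^d)}$ and $\|\cdot\|=\|\cdot\|_2$. Spaces are complexified, and inner products are linear in the first argument. The Leray projection $\PP$ has symbol $\PP(k)=\mathrm{Id}-k\otimes k/|k|^2$, with $\PP(0)=0$.

For $k\in\Z^d\setminus\{0\}$ we write $e_k=(2\pi)^{-d/2}ae^{ik\cdot x}$, where $a$ runs through a real orthonormal basis of $k^\perp$. Sums over $k$ include the sum over $a$. We put $v_k=\ip{e_k,v}$ and $\|v\|_{H^s}^2=\sum|k|^{2s}|v_k|^2$, and use the same norm for sequences $(v_k)$. The projection onto $|k|\le R$ is $P_R$. We set $\td=\delta(\log(2/\delta))^{1/2}$, so that in both dimensions
\begin{equation}\label{eq:lattice}
\delta^d\sum_{k\ne0}|k|^{-2}(1+\delta|k|)^{-4}\lesssim\td^2 .
\end{equation}

Implicit constants never depend on $\eps$, $\delta$, the current time or the frequencies. For a random variable $X\ge0$ and a number $A$, we write
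\[
X\prec A\quad\text{if}\quad(\E X^p)^{1/p}\lesssim_{p,\kappa}\delta^{-\kappa}A\ \text{ for all }p<\infty,\ \kappa>0 .
\]
This is a moment version of the stochastic domination of \cite{EKY}. It is stable under products, sums, integrals and conditional expectations. It implies that the event $\{X>\delta^{-\kappa}A\}$ is \emph{negligible}, that is, of probability $O(\delta^j)$ for every $j$. The letter $Z$ denotes a nonnegative process with $Z_t\prec1$, which may change from line to line. We use three consequences of H\"older's inequality.
\begin{itemize}
\item[(I1)] If $\|F\|_q\prec A$ for all $q<\infty$ and $\E\|F\|_{H^2}^2\lesssim\delta^{-C}A^2$, then $\|F\|_\infty\prec A$. Indeed, $\|F\|_\infty\lesssim\|F\|_q^{1-\theta}\|F\|_{H^2}^\theta$ with $\theta\to0$ as $q\to\infty$.
\item[(I2)] If $|f_t|\lesssim1$ and $\|f\|_{L^2(0,T)}\prec A$ with $A\ge\delta$, then $\|Zf\|_{L^2(0,T)}\prec A$. Indeed, $\|Zf\|_{L^2}\lesssim\|Z\|_{L^p}\|f\|_{L^2}^{1-2/p}$ for all $p>2$.
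\item[(I3)] If $X_t\prec At^{-1/2}(1+t/\eps^2)^7$ and $(\E X_t^2)^{1/2}\lesssim\delta^{-C}At^{-1/2}e^{-ct/\eps^2}$ for some $c>0$, then $\int_0^\infty X_tdt\prec\eps A$. To see this, interpolate the $p$-th moment between the second moment, with an arbitrarily small weight, and a higher moment.
\end{itemize}

\subsection{Ornstein--Uhlenbeck process}

We write $m=2^{-1/2}\Q\xi$, where $d\xi=-\eps^{-2}\xi\,dt+\sqrt2\,\eps^{-1}dW$. The invariant law $\mu$ of $\xi$ is the white noise on $H$. Let $D$ be the Malliavin derivative and $N=D^*D$ the number operator, so that $\xi$ has generator $-\eps^{-2}N$. We denote by $\tn{\cdot}$ the $L^2(\mu)$ norm of Hilbert-valued functions, and put $\Pi F=F-\E F$. Functions of $\xi$ that appear in an evolution equation are evaluated at $\xi_t$. For a vector field $F(\xi)$, $\|DF\|_\op$ is the norm of $c\mapsto D_cF$ as an operator from $H$ to $L^2$. Note that $\|\Q\|_{H\to H}\lesssim\delta^{d/2}$.

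Set $b=\eps^{-1}m$ and $\Psi_{ij}=\Delta^{-1}(\partial_ib_j-\partial_jb_i)$. With $(\Psi\nabla v)_i=\sum_j\Psi_{ij}\partial_jv$, the transport operator is
\[
Bv:=\PP(b\cdot\nabla v)=\PP\dv(\Psi\nabla v).
\]
It is skew-symmetric on $H$. The Gaussian variables $\nabla^jm(x)$ and $\Psi(x)$ have standard deviations $O(\delta^{-j})$ and $O(\td/\eps)$, the latter by \eqref{eq:lattice}. Hence
\begin{equation}\label{eq:mb}
\|\nabla^jm\|_\infty\prec\delta^{-j},\quad\|\Psi\|_\infty\prec\delta/\eps,\quad
\Big(\E\sup_{s\le t}\|\nabla^jm_s\|_\infty^p\Big)^{1/p}\lesssim_{p,\kappa}\delta^{-j-\kappa}(1+t/\eps^2)^{1/p}.
\end{equation}
The first two bounds follow from (I1). For the last one with $t=\eps^2$, apply Doob's inequality to $e^{s/\eps^2}\nabla^jm_s(x)$ for each $x$ and $j$, and argue as in (I1). For larger $t$, sum over intervals of length $\eps^2$.

\subsection{The linear generator}

Let $S=\eps^{-2}N-\Delta$. Multiplication by an element $g$ of the first chaos is the sum of a creation and an annihilation operator. Therefore
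\begin{equation}\label{eq:gauss}
\tn{gF}\le2\tn g\,\tn{(N+1)^{1/2}F}.
\end{equation}
Since $\E|m(x)|^2\lesssim1$, and $N\ge1$ on centered functions, we obtain the sector condition
\begin{equation}\label{eq:sector}
|\E\ip{B\varphi,\psi}|\lesssim\tn{\nabla\varphi}\,\eps^{-1}\tn{N^{1/2}\psi}\le\tn{S^{1/2}\varphi}\,\tn{S^{1/2}\psi}\qquad\text{if }\E\psi=0 .
\end{equation}
We define $S+B$ on $L^2(\mu;H)$, and $S+\Pi B$ on its centered part, through their forms. Let $\cS$ be the set of $F\in L^2(\mu;H)$ with $N^jF\in L^2(\mu;H^j)$ for all $j$.

Let $\psi\in\cS$ and let $v$ be a real adapted process with $\partial_tv=\Delta v+Bv+G$ in a negative Sobolev space. It\^o's formula gives
\begin{equation}\label{eq:ito}
d\ip{\psi,v}=\big[-\ip{(S+B)\psi,v}+\ip{\psi,G}\big]dt+dM,\qquad d\ip M\le2\eps^{-2}\|D\psi\|_\op^2\|v\|^2dt,
\end{equation}
where $dM=\sqrt2\,\eps^{-1}\ip{D_{dW}\psi,v}$. Indeed, the semimartingale decomposition of $\psi(\xi_t)$ in each $H^j$ follows by polynomial approximation and stationarity, and $v$ has finite variation.

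\begin{lemma}\label{l:L2}
Let $f\in\cS$ be centered.
\begin{itemize}
\item[(i)] The function $f_t=e^{-t(S+\Pi B)}f$ satisfies $\tn{f_t}\le e^{-t/\eps^2}\tn f$ and $\tn{\nabla f_t}\lesssim t^{-1/2}e^{-t/(2\eps^2)}\tn f$.
\item[(ii)] For $\lambda\ge0$, the function $\psi=(S+\lambda+\Pi B)^{-1}f$ belongs to $\cS$, and for $j\in\mathbb N_0$,
\[
\tn{N^j(S+\lambda)^{1/2}\psi}\lesssim_j\tn{N^j(S+\lambda)^{-1/2}f},\qquad\tn{\nabla^{j+1}\psi}\lesssim_j\eps\delta^{-j}\tn{\nabla^jf}.
\]
\item[(iii)] Let $U_t$ be the pathwise solution operator of $\partial_tv=\Delta v+Bv$ from time $0$ to time $t$. Then, for $F\in L^2(\mu;H)$,
\[
T_tF:=e^{-t(S+B)}F=\E[U_t^*F(\xi_t)\,|\,\xi_0].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The real part of the form is $\tn{S^{1/2}\psi}^2\ge\eps^{-2}\tn\psi^2$. By \eqref{eq:sector} the semigroup is analytic with uniform constants. So $\tn{\nabla f_t}^2\le\tn{(S+\Pi B)f_t}\,\tn{f_t}\lesssim t^{-1}e^{-t/\eps^2}\tn f^2$.

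(ii) The solution exists by the Lax--Milgram lemma. Let $\Lambda=\min(N+n_0,n_1)^j$. Since $B$ changes the chaos order by one, $\Lambda B\Lambda^{-1}-B$ satisfies \eqref{eq:sector} with an additional factor $C_j/n_0$. Test the equation with $\Lambda^2\psi$, fix $n_0$ large and let $n_1\to\infty$. This proves the first bound. The second follows by induction, differentiating the equation in $x$ by difference quotients. Here we use that $\PP(\partial^\alpha b\cdot\nabla)$ satisfies \eqref{eq:sector} with an additional factor $\delta^{-|\alpha|}$. As $N$ and $\Delta$ commute, $\psi\in\cS$.

(iii) The conditional expectation defines a contraction semigroup, by the Markov property and $\|U_t\|\le1$. By \eqref{eq:ito} it is strongly continuous and its generator equals $-(S+B)$ on $\cS$. The proof of (ii), with $N+1$ in place of $N$, shows that $(S+\eps^{-2}+B)\cS=\cS$. Hence $\cS$ is a core for both generators.
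\end{proof}

\section{The correctors}\label{s:corr}

We say that $F$ has \emph{frequency} $\ell\in\Z^d$ if $F(\xi)(x)=e^{i\ell\cdot x}\tilde F(\xi(\cdot+x))$ for some $\tilde F$. The operators $S,B,\PP,\Pi$ preserve this property. The expectation of such an $F\in L^2(\mu;H)$ is a linear combination of the $e_\ell$, and it is zero if $\ell=0$.

Let $\cR_\ell=(S+|\ell|^2+\Pi B)^{-1}$. If $f\in\cS$ is centered with frequency $\ell$, then $\psi=\cR_\ell f$ satisfies
\begin{equation}\label{eq:res}
(S+B)\psi=f-|\ell|^2\psi+\E B\psi .
\end{equation}
The correctors and the approximate enhanced diffusion operator are
\[
\varphi_k:=-\cR_kBe_k,\qquad\Sigma e_k:=\E B\varphi_k .
\]
Thus $\Sigma$ is a Fourier multiplier, and
\begin{equation}\label{eq:exact}
(S+B)(e_k+\varphi_k)=(|k|^2+\Sigma)e_k-|k|^2\varphi_k .
\end{equation}
This exact identity replaces the corrector hierarchy. The mass $|\ell|^2$ in $\cR_\ell$ is needed for frequencies above $\eps^{-1}$, which matter when $\delta\ll\eps$.

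\section{Quantitative enhanced diffusion}\label{s:diff}

\subsection{The cell problem}\label{s:cell}

In this subsection $m$ is any centered, stationary, mean-square continuous Gaussian vector field on $\R^d$ with $\E|m(0)|^2\lesssim1$. It is defined on a Gaussian space on which translations act by $e^{ix\cdot\pi}$. Write $b=\eps^{-1}m(0)$ and $(\varphi,\psi)=\E[\varphi\cdot\bar\psi]$. For $\lambda\ge0$ and centered $\mathbb C^d$-valued random variables, set
\[
\fa(\varphi,\psi)=(\sfS^{1/2}\varphi,\sfS^{1/2}\psi)+\frac i2\sum_j\big[(\pi_j\varphi,b_j\psi)+(b_j\varphi,\pi_j\psi)\big],\qquad\sfS=\eps^{-2}N+|\pi|^2+\lambda .
\]
Then $\operatorname{Re}\fa(\varphi,\varphi)=\tn{\sfS^{1/2}\varphi}^2$, and by \eqref{eq:gauss} the form is uniformly bounded in this norm. For unit vectors $\omega,a,a'\in\R^d$ let $f=(b\cdot\omega)a$ and $f'=(b\cdot\omega)a'$. The cell problem and its adjoint ask for $\phi,\phi^*$ in the range of $\PP(\pi)$ such that
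\begin{equation}\label{eq:cell}
\fa(\phi,\psi)=(f,\psi),\qquad\fa(\psi,\phi^*)=(\psi,f')
\end{equation}
for all $\psi$ of finite energy in that range. Both have unique solutions. The \emph{value} of the problem is $\cV=(\phi,f')$. It depends on the field only through its law, since conditional expectation given $m$ commutes with $N$, $\pi$ and multiplication by $b$.

The field \eqref{eq:m} has spectral measure with mass $F(k)$ at $k\in\Z^d$, where
\[
F(q)=\tfrac12(2\pi)^{-d}\delta^d\hat K(\delta q)^2\,\PP(q).
\]
Consider instead the field on $\R^d$ with spectral density $F$, and let $\lambda=0$. Its law is $O(d)$-invariant. So $\cV$ is given by an isotropic tensor of order four, and
\begin{equation}\label{eq:defnu}
\cV=\nu\;a\cdot a'\qquad\text{for }a,a'\perp\omega .
\end{equation}
This defines $\nu$. Rescale space by $\delta$ and put $r=\eps/\delta$. Then $\nu$ is the value for the operator $N+r^2|\pi|^2+ir\,m(0)\cdot\pi$ and the source $f=f'=(m(0)\cdot\omega)a$, where $m$ is now the field with $\delta=1$. Hence $\nu=\nu(r)$. This formula also defines $\nu(0)$, and we set $\nu(\infty)=0$.

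\begin{lemma}\label{l:nu}
The function $\nu$ is continuous on $[0,\infty]$ and satisfies \eqref{eq:nu}. In particular, $\nu(r)\lesssim\min(1,1/r)$.
\end{lemma}

\begin{proof}
For $a=a'\perp\omega$ the solution $\phi$ is real, so $\nu=\tn{\sfS^{1/2}\phi}^2$. Coercivity and boundedness of $\fa$ give $c\nu_1\le\nu\le\nu_1$ with $\nu_1=\tn{\sfS^{-1/2}\PP(\pi)f}^2$. This is the integral in \eqref{eq:nu}, because the average of $(1-q_1^2)(1-q_2^2)$ over the unit sphere is $2c_d$. The bound $1+r^2|q|^2\ge2r|q|$ gives $\nu\lesssim1/r$.

On $(0,\infty)$ the rescaled forms have a common domain and are norm-continuous in $r$. As $r\to0$, the function $\PP(\pi)f$ solves the rescaled problem up to an error $O(r)$ in $L^2$. Hence $\nu(r)\to\nu_1(0)=\nu(0)$.
\end{proof}

\subsection{Shifting the momentum}

We now return to the periodic field, possibly realized on a larger Gaussian space, and denote the generator of its translations by $\sfp$. Let $\sfh=(\sfh_1,\dots,\sfh_d)$ be self-adjoint operators that commute with each other, with $\sfp$ and with $N$. Assume that, on centered functions,
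\begin{equation}\label{eq:h}
|\sfh|\le LN,\qquad|\sfh|^2\lesssim N(\eps^{-2}N+\lambda).
\end{equation}
The subscripts $0$ and $\pm$ refer to the cell problems with $\pi=\sfp$ and $\pi=\sfp\pm\sfh$, with the same $\lambda$.

\begin{lemma}\label{l:shift}
We have
\[
\tn{\phi_0}\lesssim\td,\qquad\tn{\sfS_\pm^{1/2}(\phi_\pm-\phi_0)}\lesssim L\td,\qquad|\cV_++\cV_--2\cV_0|\lesssim L^2\td^2 .
\]
The first two bounds also hold for the adjoint solutions.
\end{lemma}

\begin{proof}
The adjoint problem differs only in the sign of the transport term, so every bound below holds for it too. By \eqref{eq:h}, $\sfS_\pm\lesssim N\sfS_0$ and $\sfS_0\lesssim N\sfS_\pm$.

Step 1: Small momenta. By \eqref{eq:lattice}, $\tn{|\sfp|^{-1}f}\lesssim\td/\eps$. The weighted estimate of Lemma~\ref{l:L2}(ii) then gives $\tn{N^j\phi_0}\lesssim_j\td$. Let $g=f-i\sum_l\sfp_l(b_l\phi_0)$. Since $\dv m=0$, the cell problem reads $\sfS_0\phi_0=\PP(\sfp)g$. The pressure gradient $\varpi=(1-\PP(\sfp))g$ satisfies $(f,\psi)-\fa_0(\phi_0,\psi)=(\varpi,\psi)$ for unconstrained $\psi$. The function $g$ has no component at $\sfp=0$, and by \eqref{eq:gauss},
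\[
\tn{N^j|\sfp|^{-1}\sfS_0^{-1/2}g}\lesssim\eps\tn{|\sfp|^{-1}f}+\tn{N^j\phi_0}.
\]
Therefore
\begin{equation}\label{eq:IR}
\tn{N^j|\sfp|^{-1}\sfS_0^{1/2}\phi_0}+\tn{N^j|\sfp|^{-1}\sfS_0^{-1/2}\varpi}\lesssim_j\td .
\end{equation}

Step 2: First differences. For $p\ne0$ and $h\in\R^d$,
\begin{equation}\label{eq:leray}
|\PP(p+h)-\PP(p)|\lesssim\frac{|h|}{|p|},\qquad|\PP(p+h)+\PP(p-h)-2\PP(p)|\lesssim\frac{|h|^2}{|p|^2}.
\end{equation}
This is Taylor's formula if $|h|\le|p|/2$, and it is trivial otherwise. Put $\rho_\pm=(\PP(\sfp\pm\sfh)-\PP(\sfp))\phi_0$, so that $\tilde\phi_\pm=\phi_0+\rho_\pm$ lies in the range of $\PP(\sfp\pm\sfh)$. By \eqref{eq:IR} and \eqref{eq:leray},
\[
\tn{\sfS_\pm^{1/2}\rho_\pm}+\tn{\sfS_\pm^{-1/2}\PP(\sfp\pm\sfh)\varpi}\lesssim L\td .
\]
Moreover, $|\sfS_\pm-\sfS_0|\lesssim LN^{3/2}\sfS_\pm^{1/2}$. Together with \eqref{eq:gauss} this gives
\[
|(\fa_\pm-\fa_0)(\phi_0,\psi)|\lesssim L\tn{N^2\phi_0}\,\tn{\sfS_\pm^{1/2}\psi}\lesssim L\td\,\tn{\sfS_\pm^{1/2}\psi}.
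\]
Thus $\tilde\phi_\pm$ solves \eqref{eq:cell} up to a functional of norm $O(L\td)$. By coercivity $\tn{\sfS_\pm^{1/2}(\phi_\pm-\tilde\phi_\pm)}\lesssim L\td$, and the second claim follows.

Step 3: Second differences. By \eqref{eq:cell},
\[
\cV_\pm=(f,\tilde\phi_\pm^*)+(\tilde\phi_\pm,f')-\fa_\pm(\tilde\phi_\pm,\tilde\phi_\pm^*)+\fa_\pm(\phi_\pm-\tilde\phi_\pm,\phi_\pm^*-\tilde\phi_\pm^*).
\]
Expanding and using Step 2,
\[
\cV_\pm=\cV_0+(\varpi,\rho_\pm^*)+(\rho_\pm,\varpi^*)-(\fa_\pm-\fa_0)(\phi_0,\phi_0^*)+O(L^2\td^2).
\]
Add the two identities. The form $\fa_++\fa_--2\fa_0$ is that of $2|\sfh|^2$, which contributes $O(L^2\td^2)$. So do $(\varpi,\rho_+^*+\rho_-^*)$ and $(\rho_++\rho_-,\varpi^*)$, by the second bound in \eqref{eq:leray} and by \eqref{eq:IR}, with one factor $|\sfp|^{-1}$ placed on each side.
\end{proof}

The map $\xi\mapsto-\xi(-\,\cdot)$ preserves $\mu$. The induced unitary operator $\mathsf J$ commutes with $N$ and anticommutes with $\sfp$ and with multiplication by $b$. For constant $\sfh$ it exchanges $\fa_+$ and $\fa_-$, and it changes the signs of $f$ and $f'$. By uniqueness,
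\begin{equation}\label{eq:parity}
\cV_+=\cV_-\ \text{ for constant }\sfh,\qquad\mathsf J\phi_0=-\phi_0,\qquad\mathsf J\phi_0^*=-\phi_0^* .
\end{equation}

\subsection{Enhanced diffusion error}

From now on $\nu=\nu(\eps/\delta)$.

\begin{proposition}\label{p:symbol}
For all $k\ne0$, $\|\Sigma e_k-\nu|k|^2e_k\|\lesssim\td^2|k|^4$.
\end{proposition}

\begin{proof}
Step 1: Removing the frequency. On functions of frequency $k$, $\nabla$ acts as $i(\sfp+k)$. Take $\sfh=k$, $\lambda=|k|^2$, $L=|k|$ and $\omega=k/|k|$. If $e_k,e_k'$ have polarizations $a,a'$, then
\begin{equation}\label{eq:bloch}
\varphi_k(\xi)(x)=-i|k|(2\pi)^{-d/2}e^{ik\cdot x}\phi_+(\xi(\cdot+x)),\qquad\ip{\Sigma e_k,e_k'}=|k|^2\cV_+ .
\end{equation}
Lemma~\ref{l:shift} and \eqref{eq:parity} give $|\cV_+-\cV_0|\lesssim|k|^2\td^2$. Let $\cV_{\rm per}$ be the value with $\pi=\sfp$ and $\lambda=0$. The resolvent identity and the first bound of Lemma~\ref{l:shift} give $|\cV_0-\cV_{\rm per}|\lesssim|k|^2\td^2$. Write $\cV[G]$ for the value with spectral density $G$ and $\lambda=0$. By \eqref{eq:defnu}, it remains to show that $|\cV_{\rm per}-\cV[F]|\lesssim\td^2$.

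Step 2: Spreading the lattice. Let $\vartheta(\eta)=\prod_j(1-|\eta_j|)_+$. Then $\tilde F=\sum_kF(k)\vartheta(\cdot-k)$ is the multilinear interpolant of $F$. Let $M(x,X)$ be the stationary Gaussian field on $\R^d\times\R^d$ with covariance
\[
\E[M(x,X)\otimes M(0,0)]=\sum_{k\in\Z^d}F(k)e^{ik\cdot x}\int\vartheta(\eta)e^{i\eta\cdot X}d\eta .
\]
Let $\sfp$ and $\sfh$ generate the translations in $x$ and in $X$. The field $M(\cdot,0)$ is a copy of the periodic field. Since $\vartheta$ is supported in $[-1,1]^d$, \eqref{eq:h} holds with $L=\sqrt d$ and $\lambda=0$. Both fields $x\mapsto M(x,\pm x)$ have spectral density $\tilde F$. Hence $\cV_+=\cV_-=\cV[\tilde F]$, and Lemma~\ref{l:shift} gives $|\cV_{\rm per}-\cV[\tilde F]|\lesssim\td^2$.

Step 3: Changing the density. For even, real symmetric densities of bounded mass, we claim that $|\cV[G_1]-\cV[G_2]|\lesssim\|G_1-G_2\|_{L^1}$. By comparing both with $G_1+|G_2-G_1|\mathrm{Id}$, we may assume $G_2\ge G_1$. Take independent fields $m_1,m'$ with densities $G_1$ and $G_2-G_1$, and let $\cV(t)$ be the value for $m_1+tm'$. The form and the sources are affine in $t$, with slopes of norm $O(\tn{m'(0)})$, while the energy norm does not depend on $t$. So $|\cV''(t)|\lesssim\E|m'(0)|^2$ for $|t|\le1$. Since $\cV(0)=\cV[G_1]$ and $\cV(\pm1)=\cV[G_2]$, the claim follows.

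Finally, $|F|\lesssim\delta^d$ and $|\nabla^2F(q)|\lesssim\delta^d|q|^{-2}(1+\delta|q|)^{-4}$. Use the first bound on the lattice cells touching the origin and the second on the others. By \eqref{eq:lattice}, $\|F-\tilde F\|_{L^1}\lesssim\td^2$.
\end{proof}

The same symmetry gives the cancellation needed for the sweeping term.

\begin{lemma}\label{l:cancel}
Let $k,n\ne0$, $\ell=k+n$ and $\psi=\cR_\ell\PP(e_n\cdot\nabla\varphi_k)$. Then
\[
\tn{\nabla\psi}+(1+|\ell|)\tn\psi\lesssim\td|k|,\qquad\|\E B\psi\|\lesssim\td^2|k||\ell|(|k|+|\ell|).
\]
\end{lemma}

\begin{proof}
Write $\phi_+=\phi_0+\varrho$ in \eqref{eq:bloch}. Lemma~\ref{l:shift} gives $\tn{\phi_0}+\tn\varrho\lesssim\td$ and $\tn{|\sfp+k|\varrho}\lesssim\td|k|$. In particular $\tn{\varphi_k}\lesssim\td|k|$. Since $e_n\cdot\nabla\varphi_k=\dv(e_n\otimes\varphi_k)$, the first claim follows from Lemma~\ref{l:L2}(ii).

For the second we may assume $\ell\neq0$. We have $\ip{\E B\psi,e_\ell}=-\E\ip{e_n\cdot\nabla\varphi_k,\cR_\ell^*Be_\ell}$. Up to a sign, $\cR_\ell^*Be_\ell$ is represented as in \eqref{eq:bloch} by an adjoint solution $\phi_0^*+\varrho^*$, which obeys the same bounds with $\ell$ in place of $k$. Let $c$ be the polarization of $e_n$, so that $c\cdot k=c\cdot\ell$. Up to a factor $O(|k||\ell|)$, the expectation equals
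\[
(c\cdot(\sfp+k)\varrho,\phi_0^*+\varrho^*)+(\phi_0,c\cdot(\sfp+\ell)\varrho^*)+(c\cdot k)(\phi_0,\phi_0^*)+(c\cdot\sfp\,\phi_0,\phi_0^*).
\]
The first three terms are $O(\td^2(|k|+|\ell|))$. The last one vanishes by \eqref{eq:parity}.
\end{proof}

\section{Corrector estimates}\label{s:est}

The operator $U_t^*$ solves the Stokes system with the drift $-b_{t-s}$. So Lemma~\ref{l:stokes} and \eqref{eq:mb} give, for $2\le q<\infty$,
\begin{equation}\label{eq:U}
\|U_t^*v\|_q+t^{1/2}\|\nabla U_t^*v\|_q\lesssim_qY_t\|v\|_q,\qquad Y_t:=\Big(1+t\sup_{s\le t}\|b_s\|_\infty^2\Big)^2\prec(1+t/\eps^2)^6 .
\end{equation}

\begin{proposition}\label{p:corr}
Let $f=\PP\dv g\in\cS$ be centered with frequency $\ell$. Assume that, for all $q<\infty$,
\[
\|f\|_q\prec L/\eps,\quad\|g\|_q\prec\delta L/\eps,\quad\|Df\|_\op\prec\delta^{d/2}L/\eps,\quad\tn{\nabla^2f}\lesssim\delta^{-C}L/\eps .
\]
Then $\psi=\cR_\ell f$ satisfies
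\begin{equation}\label{eq:corr}
\|\nabla\psi\|_\infty\prec L,\quad\|\psi\|_\infty\prec\delta L,\quad\|D\nabla\psi\|_\op\prec\delta^{d/2}L,\quad\|D\psi\|_\op\prec\eps\delta^{d/2}L .
\end{equation}
In particular, if $|k|,|n|\le1/\delta$, then \eqref{eq:corr} holds with $L=|k|$ for $\varphi_k$ and for the function $\psi$ of Lemma~\ref{l:cancel}.
\end{proposition}

\begin{proof}
Step 1: The gradient. We have $\psi=\int_0^\infty e^{-t|\ell|^2}f_t\,dt$, with $f_t$ as in Lemma~\ref{l:L2}. By Duhamel's formula,
\begin{equation}\label{eq:duh}
f_t=T_tf+\int_0^tT_{t-s}\sigma_s\,ds,\qquad\sigma_s=\E Bf_s .
\end{equation}
Here $\sigma_s$ is a plane wave with $\ip{\sigma_s,e_\ell}=-\E\ip{f_s,Be_\ell}$. Hence $\|\sigma_s\|_q\lesssim\eps^{-1}|\ell|\tn f$. By Lemma~\ref{l:L2}(iii), \eqref{eq:U} and $|\ell|t^{1/2}e^{-t|\ell|^2}\le1$,
\[
e^{-t|\ell|^2}\|\nabla f_t\|_q\prec\frac L\eps(t^{-1/2}+\eps^{-1})(1+t/\eps^2)^6\lesssim\frac L\eps t^{-1/2}(1+t/\eps^2)^7 .
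\]
For $q=2$ the second moment decays exponentially, by Lemma~\ref{l:L2}(i). The same holds for every $q$, with a smaller rate, by interpolation between $L^2(\T^d)$ and $L^{2q}(\T^d)$. So (I3) gives $\|\nabla\psi\|_q\prec L$. Lemma~\ref{l:L2}(ii) and (I1) extend this to $q=\infty$.

Step 2: The size. Moving the transport term to the right hand side,
\begin{equation}\label{eq:free}
\psi=\int_0^\infty e^{-t(S+|\ell|^2)}\Pi\PP\dv(g-\Psi\nabla\psi)\,dt ,
\end{equation}
and $\|g-\Psi\nabla\psi\|_q\prec\delta L/\eps$. The operator $e^{-tS}$ is the product of the heat semigroup and a Markov operator. Hence the $L^q$ norm of the integrand is $\prec t^{-1/2}\delta L/\eps$. In $L^2(\mu;H)$ there is an additional factor $e^{-t/\eps^2}$. As in Step 1, we get $\|\psi\|_\infty\prec\delta L$.

Step 3: The Malliavin derivative. Since $DN=(N+1)D$ and $D\Pi=D$,
\[
(S+B+\eps^{-2}+|\ell|^2)D_c\psi=Gc:=D_cf-(\sqrt2\eps)^{-1}\PP(\Q c\cdot\nabla\psi).
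\]
By Step 1, $\|G\|_\op\prec\delta^{d/2}L/\eps$. By Lemma~\ref{l:L2}(iii),
\[
D\psi=\int_0^\infty e^{-t(\eps^{-2}+|\ell|^2)}\E[U_t^*G(\xi_t)\,|\,\xi_0]\,dt .
\]
The last two bounds in \eqref{eq:corr} follow from \eqref{eq:U} with $q=2$.

Step 4: The two examples. For $\varphi_k$ take $g=-\Psi\nabla e_k$ and use \eqref{eq:mb}. For the second corrector take $g=e_n\otimes\varphi_k$, and use the bounds for $\varphi_k$, Lemma~\ref{l:L2}(ii) and $\eps\le1$.
\end{proof}

To sum over frequencies we also need an operator bound. Define $\Gamma$ on $P_{1/\delta}H$ by $\Gamma e_k=\varphi_k$.

\begin{proposition}\label{p:op}
We have $\|\Gamma\|_{H^1\to L^2}\prec\delta$. Consequently, simultaneously for all $v\in L^2$,
\begin{equation}\label{eq:op}
\big\|(\ip{\varphi_k(\xi_t),v})_{|k|\le1/\delta}\big\|_{H^{-1}}\le\delta Z_t\|v\| .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma=\int_0^\infty\Gamma_t\,dt$ with $\Gamma_t=-e^{-t(S+\Pi B)}Be^{t\Delta}$. By \eqref{eq:duh},
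\[
\Gamma_t=-T_tBe^{t\Delta}+\int_0^tT_{t-s}\sigma_se^{t\Delta}ds,
\]
where $\sigma_s$ is now a deterministic multiplier with symbol $O(\eps^{-2}|k|^2)$. Thus $\|\sigma_se^{t\Delta}\|_{H^1\to L^2}\lesssim\eps^{-2}t^{-1/2}$, and \eqref{eq:U} gives
\[
\|\Gamma_t\|_{H^1\to H^1}\prec\eps^{-1}t^{-1/2}(1+t/\eps^2)^7 .
\]
The operator norm is at most the Hilbert--Schmidt norm, and there are $O(\delta^{-d})$ modes. So by Lemma~\ref{l:L2}(i), the $L^2(\mu)$ norm of the left hand side is $\lesssim\delta^{-d/2}\eps^{-1}t^{-1/2}e^{-t/(2\eps^2)}$. Now (I3) gives $\|\Gamma\|_{H^1\to H^1}\prec1$.

By \eqref{eq:free}, $\Gamma=-\int_0^\infty e^{-tS}\Pi\PP\dv\big(\Psi\nabla(1+\Gamma)e^{t\Delta}\big)dt$. The $H^1\to L^2$ norm of the integrand is $\prec t^{-1/2}\delta/\eps$. The same Hilbert--Schmidt argument and (I3) give the claim, and \eqref{eq:op} is its dual form.
\end{proof}

\section{Law of large numbers}\label{s:lln}

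From now on $u=u^{\eps,\delta}$ and $\bar\nu=1+\nu$.

\begin{proof}[Proof of Theorem~\ref{t:1}]
Fix $k$ and let $\delta\le1/|k|$. Apply \eqref{eq:ito} to $\ip{e_k+\varphi_k,u}$ and use \eqref{eq:exact}. This gives
\[
u_k(t)=u_k(0)+\int_0^t\big[-\bar\nu|k|^2u_k+\ip{u\cdot\nabla e_k,u}\big]ds+r_k(t),
\]
where
\[
r_k(t)=-\ip{\varphi_k,u}\Big|_0^t+\int_0^t\big[\ip{\varphi_k,|k|^2u-u\cdot\nabla u}-\ip{(\Sigma-\nu|k|^2)e_k,u}\big]ds+M_t .
\]
By \eqref{eq:energy}, \eqref{eq:corr} and Proposition~\ref{p:symbol}, $|r_k(t)|\prec\delta|k|^4$. In particular $r_k\to0$ in $L^2(\Omega\times(0,T))$.

The functions $u_k-r_k$ are uniformly bounded and Lipschitz. So each $u_k$ is tight in $L^2(0,T)$. Since $\|(1-P_R)u\|_{L^2L^2}\lesssim1/R$, $u$ is tight in $L^2(0,T;H)$. The integral in the first display is continuous in this topology, and $\nu\to\nu(r)$ by Lemma~\ref{l:nu}. Hence every limit point solves \eqref{eq:lim}. It lies in $L^\infty L^2\cap L^2H^1$ by \eqref{eq:energy}, and in $d=2$ such a solution is unique.
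\end{proof}

\section{Decomposition of the fluctuation dynamics}\label{s:dec}

We assume (A) or (B). We may also assume that $\delta$ is small. The difference $w=u-\ub$ is bounded in $L^\infty L^2\cap L^2H^1$ by a deterministic constant, and
\begin{equation}\label{eq:w}
\partial_tw=\Delta w+Bw+B\ub-\nu\Delta\ub-\PP\cC,\qquad\cC:=w\cdot\nabla u+\ub\cdot\nabla w,\qquad w(0)=0 .
\end{equation}
Let $\cG g(t)=\int_0^te^{\bar\nu(t-s)\Delta}\PP g_s\,ds$ and $I_kg(t)=\int_0^te^{-\bar\nu|k|^2(t-s)}g_s\,ds$. We also apply $I_k$ to stochastic differentials. By Young's inequality,
\begin{equation}\label{eq:young}
\|I_kg\|_{L^2}\lesssim|k|^{-3+2/s}\|g\|_{L^s},\qquad1\le s\le2 .
\end{equation}

\subsection{The convective operator}

Put $\cK_{v,v'}f=\cG\dv(f\otimes v+v'\otimes f)$ and $\cK=\cK_{\ub,\ub}$. Then $\cG\cC=\cK_{u,\ub}w$, and \eqref{eq:y} means
\[
(1+\cK)y=y^0:=\cG B\ub .
\]
The next lemma is a variant of the endpoint estimate in \cite[Section 9]{DH}.

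\begin{lemma}\label{l:K}
Let $d=2$, $0\le\beta<1$ and $v,v'\in L^\infty L^2\cap L^2H^1$. Then $\cK_{v,v'}$ and $(1+\cK_{v,v'})^{-1}$ are bounded on $L^2H^{-\beta}$, with bounds depending only on the norms of $v$ and $v'$. In case (B) the same holds for $\cK$ and all $\beta\ge0$.
\end{lemma}

\begin{proof}
We argue by duality. If $\|g\|_{L^2H^\beta}\le1$, then $\nabla\cG^*g$ is bounded in $L^\infty H^\beta\cap L^2H^{1+\beta}$. With $s=(1+\beta)/2$, it is therefore bounded in $L^{2/(1-s)}H^s$. In $d=2$ multiplication maps $H^s\times H^s$ to $H^\beta$. So on any time interval $J$,
\[
\|\cK_{v,v'}\|_{L^2(J;H^{-\beta})\to L^2(J;H^{-\beta})}\lesssim\|v\|_{L^{2/s}(J;H^s)}+\|v'\|_{L^{2/s}(J;H^s)} .
\]
The right hand side is controlled by the energy norms. Split $[0,T]$ into a bounded number of intervals on which the operator norm is at most $1/2$. Since $\cK_{v,v'}$ is causal, we can invert on one interval after the other. In case (B), the $L^\infty H^\beta$ bound shows that the norm on $J$ is $O(|J|^{1/2})$.
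\end{proof}

\subsection{Noise terms}

Let $\psi=\cR_\ell f$ be as in Section~\ref{s:corr}. We have $\E\ip{\psi,B\ub}=-\ip{\E B\psi,\ub}$. So \eqref{eq:ito}, \eqref{eq:res} and \eqref{eq:w} give
\begin{equation}\label{eq:itow}
d\ip{\psi,w}=\big[-\ip{f,w}+|\ell|^2\ip{\psi,w}-\ip{\E B\psi,u}+F^\psi-\ip{\psi,\cC}\big]dt+dM^\psi,
\end{equation}
where $F^\psi=\Pi\ip{\psi,B\ub-\nu\Delta\ub}$ is a function of $(t,\xi_t)$ only.

For any centered functions $F(s,\cdot)$ of $\xi$ and $2\le p<\infty$,
\begin{equation}\label{eq:add}
\Big\|\int_0^tF(s,\xi_s)ds\Big\|_{L^p(\Omega)}\lesssim_p\eps\Big(\int_0^t\|DF(s)\|_{L^p(\mu;H)}^2ds\Big)^{1/2}.
\end{equation}
Indeed, the derivative of the integral with respect to $dW_{s'}$ is $\sqrt2\,\eps^{-1}\int_{s'\vee0}^te^{-(s-s')/\eps^2}DF(s,\xi_s)ds$. Apply Young's inequality and the Gaussian Poincar\'e inequality $\|X-\E X\|_{L^p}\lesssim_p\|DX\|_{L^p}$ on Wiener space \cite{Pi}.

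Let $\alpha_k(t)^2=\int_0^te^{-2|k|^2(t-s)}\|\nabla\ub_s\|^2ds$. Then $\|\alpha_k\|_{L^2}\lesssim1/|k|$, and in case (B) also $\sup_t\alpha_k\lesssim1/|k|$. Since $\|D\ip{e_k,B\ub}\|\lesssim\eps^{-1}\delta^{d/2}\|\nabla\ub\|$, \eqref{eq:add} gives, for $\beta>d/2-1$ and $R\ge1$,
\begin{equation}\label{eq:y0}
\begin{gathered}
\|y_k^0(t)\|_{L^p(\Omega)}\lesssim_p\delta^{d/2}\alpha_k(t),\qquad\|P_{1/\delta}y^0\|_{L^2L^2}\prec\delta,\\
\E\|(1-P_R)y^0\|^2_{L^2H^{-\beta}}\lesssim\delta^dR^{d-2-2\beta}.
\end{gathered}
\end{equation}

Suppose now that $\psi$ satisfies \eqref{eq:corr} with $L=|k|$. The derivative in $DF^\psi$ falls on $b$ or on $\psi$. In the second case we use $\ip{\psi,B\ub-\nu\Delta\ub}=-\ip{\nabla\psi,(\Psi-\nu)\nabla\ub}$. Since $\nu\lesssim\delta/\eps$,
\[
\|DF^\psi\|\lesssim\big(\eps^{-1}\delta^{d/2}\|\psi\|_\infty+\|D\nabla\psi\|_\op(\|\Psi\|_\infty+\nu)\big)\|\nabla\ub\|\prec\eps^{-1}\delta^{1+d/2}|k|\|\nabla\ub\| .
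\]
Hence, for every deterministic function $g$ of time with $|g|\le1$,
\begin{equation}\label{eq:FM}
|I_k[gF^\psi](t)|\prec\delta^{1+d/2}|k|\alpha_k(t),\qquad d\ip{M^\psi}_t\le\delta^d|k|^2Z_t^2\|w_t\|^2dt .
\end{equation}

\subsection{Error terms}

Let $\rho=w+\cG\cC-y^0$. Add \eqref{eq:itow} with $\psi=\varphi_k$ to the equation for $w_k$. The term $\ip{e_k,Bw}$ cancels, and variation of constants gives $\rho_k=J_{1,k}+\dots+J_{4,k}$, where
\begin{align*}
J_{1,k}&=-\ip{\varphi_k,w}+(1+\bar\nu)|k|^2I_k\ip{\varphi_k,w},&J_{2,k}&=-I_k\ip{(\Sigma-\nu|k|^2)e_k,u},\\
J_{3,k}&=I_k[F^{\varphi_k}]+I_k[dM^{\varphi_k}],&J_{4,k}&=-I_k\ip{\varphi_k,\cC}.
\end{align*}
We use this only for $|k|\le1/\delta$, and write $J_i=(J_{i,k})_{|k|\le1/\delta}$.

\begin{lemma}\label{l:J}
Let $\tau\le T$ be a stopping time with $\|w\|_{L^2(0,\tau;L^2)}\prec\Theta$, where $\delta\le\Theta\le1$. For $\psi$ and $g$ as in \eqref{eq:FM},
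\begin{equation}\label{eq:FM2}
\|I_k[gF^\psi]\|_{L^2(0,\tau)}+\|I_k[g\,dM^\psi]\|_{L^2(0,\tau)}\prec\delta^{d/2}\Theta .
\end{equation}
Moreover, $\|J_1+J_2+J_3\|_{L^2(0,\tau;H^{-1})}\prec\delta\Theta$.
\end{lemma}

\begin{proof}
The stochastic convolution of the stopped martingale is the terminal value of an $L^2(0,T)$-valued martingale with quadratic variation at most $|k|^{-2}\ip{M^\psi}_\tau$. So \eqref{eq:FM2} follows from \eqref{eq:FM}, (I2) and the Burkholder--Davis--Gundy inequality. Together with \eqref{eq:lattice}, it bounds $J_3$. For $J_1$ use \eqref{eq:op}, \eqref{eq:young} and (I2). By Proposition~\ref{p:symbol}, $\|J_2\|_{L^2H^{-1}}\lesssim\td^2\|u\|_{L^2H^1}$.
\end{proof}

\section{Absorption arguments}\label{s:abs}

In both cases we show that a bound $\prec\Theta$ for $w$, with $\Theta\ge\delta$, improves to $\prec(\delta\Theta)^{1/2}$. Finitely many iterations then give the bound $\delta^{1-\kappa}$ for any $\kappa>0$, which is the same as $\prec\delta$. The frequency cut-off is
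\[
R=(\delta\Theta)^{-1/2}\le1/\delta,\qquad\text{so that}\quad\delta R\Theta=1/R .
\]

\subsection{Finite energy data in two dimensions}

\begin{proposition}\label{p:A}
In case (A), $\|w\|_{L^2L^2}\prec\delta$.
\end{proposition}

\begin{proof}
Assume $\|w\|_{L^2L^2}\prec\Theta$, which is true for $\Theta=1$. By Lemma~\ref{l:J}, $\|P_R(J_1+J_2+J_3)\|_{L^2L^2}\prec1/R$.

Next, $|\ip{\varphi_k,\cC}|\le\delta|k|Z_t\|\cC\|_1$, and $\|\cC\|_1$ is bounded in $L^2(0,T)$ by the energy estimates. Use H\"older's inequality and \eqref{eq:young} with $s<2$ arbitrarily close to $2$. Since $|k|\le1/\delta$, this gives $\|J_{4,k}\|_{L^2}\prec\delta/|k|$, and so $\|J_4\|_{L^2L^2}\prec\delta$.

With \eqref{eq:y0} we obtain $\|P_R(w+\cG\cC)\|_{L^2L^2}\prec1/R$. By Ladyzhenskaya's inequality, $w+\cG\cC$ is bounded in $L^2H^1$, so its remaining modes contribute $O(1/R)$. Since $w+\cG\cC=(1+\cK_{u,\ub})w$, Lemma~\ref{l:K} with $\beta=0$ gives $\|w\|_{L^2L^2}\prec1/R$.
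\end{proof}

\subsection{Smooth background flows}

In case (B), for each realization of $m$, \eqref{eq:u} has a smooth solution which persists as long as its $H^1$ norm is bounded. During that time it coincides with every weak solution satisfying \eqref{eq:energy}. The classical proofs \cite{RRS} apply, since $b$ is continuous in time and smooth in space, and $B$ is skew-symmetric.

Let $\tau$ be the minimum of $T$ and the first time at which one of the following holds:
\[
\|w_t\|\ge\delta^{3/4};\qquad\|\nabla u_t\|^2\ge\delta^{-1};\qquad\eps\le\delta^{5/4}\ \text{ and }\ \eps\|\nabla m_t\|_\infty\ge\delta^{1/8}.
\]

\begin{proposition}\label{p:B}
In case (B), $\sup_{t\le\tau}\|w_t\|\prec\delta$, and the event $\{\tau<T\}$ is negligible.
\end{proposition}

\begin{proof}
Assume $\sup_{t\le\tau}\|w_t\|\prec\Theta$ with $\delta\le\Theta\le\delta^{3/4}$. This is true for $\Theta=\delta^{3/4}$.

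Step 1: Low modes. We estimate $L^2$ norms at a fixed time $t$, on the event $\{t\le\tau\}$. We use that
\begin{equation}\label{eq:kernel}
\sup_{|k|\le R}|k|^2e^{-|k|^2t}\le\min(R^2,1/t),
\end{equation}
whose integral over $(0,T)$ is $\prec1$. The terms are bounded as follows.
\begin{itemize}
\item By \eqref{eq:op}, $\|P_RJ_1\|\prec\delta R\Theta$.
\item By Proposition~\ref{p:symbol} and $\|P_Ru\|_{H^2}\lesssim R^2\|w\|+1$, we have $\|P_RJ_2\|\prec\delta^2(R^2\Theta+1)\lesssim\delta$.
\item By \eqref{eq:FM}, $|J_{3,k}|\prec\delta^{d/2}\Theta$. So $\|P_RJ_3\|\prec(\delta R)^{d/2}\Theta\le\delta R\Theta$.
\item By \eqref{eq:y0} and \eqref{eq:lattice}, $\|P_Ry^0\|\prec\delta$.
\item The part $\ub\cdot\nabla w+w\cdot\nabla\ub$ of $\cC$ is bounded in $L^2L^2$. By \eqref{eq:op} and the Cauchy--Schwarz inequality, its contribution to $P_RJ_4$ is $\lesssim\delta\big(\int_0^t\min(R^2,\frac1{t-s})Z_s^2ds\big)^{1/2}\prec\delta$.
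\item By \eqref{eq:corr}, $|\ip{e_k+\varphi_k,w\cdot\nabla w}|\le|k|Z_t\|w\|^2$. After applying $I_k$ and summing, this contributes $\prec R^{1/2}\Theta^2\le1/R$.
\end{itemize}
Hence $1_{t\le\tau}\|P_R(w+\cK w)(t)\|\prec1/R$. The energy estimate for the heat equation gives
\[
\|\cK w(t)\|^2\lesssim\int_0^t\|w\|^2ds\lesssim R^{-2}+\int_0^t\|P_Rw\|^2ds .
\]
By Gr\"onwall's lemma, $1_{t\le\tau}\|P_Rw_t\|\prec1/R$ uniformly in $t$.

Step 2: Energy. Up to time $\tau$,
\[
\frac d{dt}\|w\|^2=-2\|\nabla w\|^2+2\ip{B\ub,w}+O(1).
\]
If $\eps>\delta$, then $|\ip{B\ub,w}|\lesssim\|\Psi\|_\infty\|\nabla w\|\le Z_t\|\nabla w\|$, and we set $\zeta=0$. If $\eps\le\delta$, we set $\zeta=\eps\PP(m\cdot\nabla\ub)$, so that
\[
d\zeta=\big[-B\ub+\eps\PP(m\cdot\nabla\partial_t\ub)\big]dt+\PP(\Q dW\cdot\nabla\ub).
\]
By \eqref{eq:mb} and (I1), $\|\zeta_t\|\prec\eps$, $\|\nabla\zeta_t\|_\infty\prec1$ and $\sup_{t\le T}\|\zeta_t\|\prec\delta$. Hence \eqref{eq:w} gives $|\ip{\zeta,\partial_tw}|\le Z_t(1+\|\nabla w\|)$. In both cases $E=\|w\|^2+2\ip{\zeta,w}$ satisfies
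\begin{equation}\label{eq:E}
dE\le(Z_t-\|\nabla w\|^2)dt+dM,\qquad\sup_{t\le\tau}|M_t|\prec\delta^{d/2}\Theta\le R^{-2},
\end{equation}
where $M$ is a martingale with $d\ip M\lesssim\delta^d\|w\|^2dt$.

Now $\|\nabla w\|^2\ge R^2(\|w\|^2-\|P_Rw\|^2)$ and $E\le2\|w\|^2+\|\zeta\|^2$. By Step 1, $dE\le(Z_t-R^2E/2)dt+dM$ up to time $\tau$. So for every $p<\infty$,
\[
\sup_{t\le\tau}E_t\lesssim R^{-2+2/p}\|Z\|_{L^p(0,T)}+\sup_{t\le\tau}|M_t| .
\]
Since $\|w\|^2\le2E+4\|\zeta\|^2$, we get $\sup_{t\le\tau}\|w_t\|\prec1/R$. Iteration proves the first claim.

Step 3: Enstrophy. Let $V=1+\|\nabla u\|^2$ and $\mathfrak q(m,u)=\sum_{i,j}\int\partial_im_j\,\partial_ju\cdot\partial_iu\,dx$. Since $\|u\cdot\nabla u\|\lesssim V^{3/4}\|\Delta u\|^{1/2}$,
\[
\frac{dV}{dt}\le-\|\Delta u\|^2+CV^3+2\eps^{-1}\mathfrak q(m,u).
\]
If $\eps>\delta^{5/4}$, the last term is at most $\delta^{-9/4}Z_tV$, and we set $\tilde V=V$. Otherwise we set $\tilde V=V+2\eps\mathfrak q(m,u)$, which lies between $V/2$ and $2V$ before time $\tau$. The drift of $m$ then cancels the last term. The time derivative of $u$ contributes at most
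\[
C\eps\big(\|\nabla m\|_\infty\|\Delta u\|+\|\nabla^2m\|_\infty V^{1/2}\big)\big(\|\Delta u\|+\eps^{-1}\|m\|_\infty V^{1/2}+V^{3/2}\big).
\]
Before time $\tau$ this is at most $\|\Delta u\|^2+CV^3+\delta^{-2}Z_tV$. The martingale $2\int\mathfrak q(\Q dW,u)$ has quadratic variation rate $\lesssim V^2\delta^d\sum_k|k|^2\hat K(\delta k)^2\lesssim\delta^{-2}V^2$. Since $V^2\lesssim\delta^{-2}$ and the logarithm is concave, in both cases
\begin{equation}\label{eq:log}
d\log\tilde V\le\delta^{-9/4}Z_t\,dt+dM',\qquad d\ip{M'}\lesssim\delta^{-2}dt\qquad\text{before time }\tau .
\end{equation}

Step 4: Removing the stopping time. Partition $[0,T]$ into intervals $J$ of length comparable to $\delta^{5/2}$. By \eqref{eq:E} with $\Theta=\delta$, $\int_{J\cap[0,\tau]}V\,dt\prec\delta^2$. By \eqref{eq:log}, the largest increase of $\log\tilde V$ within $J\cap[0,\tau]$ is $\prec\delta^{1/4}$. So outside a negligible event, all these increases are at most $1$, and every $J\subset[0,\tau]$ contains a time with $V\le\delta^{-2/3}$. Since $V_0\lesssim1$, it follows that $V_\tau\lesssim\delta^{-2/3}$. This excludes the second stopping condition.

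The first condition is excluded by Step 2. The third is excluded by \eqref{eq:mb}, which gives $\sup_{t\le T}\eps\|\nabla m_t\|_\infty\prec\delta^{1/4}$ for $\eps\le\delta^{5/4}$.
\end{proof}

\section{The sweeping term}\label{s:sweep}

Set $\tau=T$ in case (A). In this section and the next, time norms are taken over $(0,\tau)$, and $[X]=(\E X^2)^{1/2}$. The part of $J_4$ that cannot be estimated directly is
\[
s_k:=I_k\ip{\varphi_k,\ub\cdot\nabla w},\qquad|k|\le1/\delta,
\]
because $\varphi_k$ is of order $\delta$ while $\nabla w$ need not be small.

\begin{proposition}\label{p:sweep}
We have $[\|s_k\|_{L^2}]\prec\delta^{17/16}|k|$ in case (A), and $[\|s_k\|_{L^2}]\prec\delta^2$ in case (B).
\end{proposition}

\begin{proof}
Step 1: One mode of $\ub$. Let $|n|\le1/\delta$, $\ell=k+n$, $f=\PP(e_n\cdot\nabla\varphi_k)$ and $\psi=\cR_\ell f$. Let $g$ be deterministic with $\|g\|_{W^{1,\infty}(0,T)}\le1$. Solve \eqref{eq:itow} for $\ip{f,w}dt$, multiply by $g$ and apply $I_k$. Integration by parts gives
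\[
I_k[g\,d\ip{\psi,w}]=g\ip{\psi,w}-I_k[(g'+\bar\nu|k|^2g)\ip{\psi,w}].
\]
By Propositions~\ref{p:corr}, \ref{p:A} and~\ref{p:B}, \eqref{eq:FM2} applies with $\Theta=\delta$. So the two noise terms are $\prec\delta^2$. The term with $\E B\psi$ vanishes if $\ell=0$. Otherwise $\|\ip{\E B\psi,u}\|_{L^2}\lesssim\|\E B\psi\|/|\ell|$ by \eqref{eq:energy}. By Lemma~\ref{l:cancel} and $|\ell|\le2|k||n|$, this term contributes $\prec\delta^2|n|$. Therefore
\begin{equation}\label{eq:one}
\big[\|I_k[g\ip{f,w}]\|_{L^2}\big]\prec\delta^2|n|+|n|^2\big[\|\ip{\psi,w}\|_{L^2}\big]+\big[\|I_k[g\ip{\psi,\cC}]\|_{L^2}\big].
\end{equation}

In case (B), $\sup_{t\le\tau}\|w_t\|\le\delta^{1-\kappa}$ outside a negligible event. That event can be ignored, since \eqref{eq:corr} bounds all moments of $\psi$ and $\nabla\psi$ polynomially in $1/\delta$. Lemma~\ref{l:cancel} gives $\tn\psi\prec\delta|n|$ and $\tn{\nabla\psi}\prec\delta|k|$. Also
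\[
|\ip{\psi,\cC}|\lesssim\|\nabla\psi\|\|w\|+\|\nabla\psi\|_\infty\|w\|^2 .
\]
So the right hand side of \eqref{eq:one} is $\prec\delta^2|n|^3$.

In case (A), \eqref{eq:corr} and (I2) give $\|\ip{\psi,w}\|_{L^2}\prec\delta^2|k|$. Interpolating $\tn{\nabla\psi}\prec\delta|k|$ with $\|\nabla\psi\|_\infty\prec|k|$ gives $(\E\|\nabla\psi\|_4^4)^{1/4}\prec\delta^{1/2}|k|$. Moreover,
\[
\|\ip{\psi,\cC}\|_{L^1}\le\|\nabla\psi\|_{L^4L^4}\|w\|_{L^2L^2}\big(\|u\|_{L^4L^4}+\|\ub\|_{L^4L^4}\big).
\]
So the right hand side of \eqref{eq:one} is $\prec\delta^{3/2}|k||n|^3$.

Step 2: Summation. Write $\ub=\sum_ng_ne_n$ and let $1\le\Lambda\le1/\delta$. Then
\[
s_k=-\sum_{|n|\le\Lambda}I_k[g_n\ip{e_n\cdot\nabla\varphi_k,w}]+I_k\ip{\varphi_k,(1-P_\Lambda)\ub\cdot\nabla w}.
\]
Since $\|(1-P_\Lambda)\ub\|_{L^2L^2}\lesssim1/\Lambda$, the last term is $\prec\delta/\Lambda$ in $L^2$, by \eqref{eq:corr} and \eqref{eq:young} with $s=1$.

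In case (B), $\|g_n\|_{W^{1,\infty}}$ decays faster than any power of $|n|$, and we take $\Lambda=1/\delta$. In case (A), equation \eqref{eq:lim} gives $\|g_n\|_{W^{1,\infty}}\lesssim|n|^2$. The total is then $\prec\delta^{3/2}|k|\Lambda^7+\delta/\Lambda$, and we take $\Lambda=\delta^{-1/16}$.
\end{proof}

\section{Removal of the cut-off and conclusion}\label{s:concl}

\begin{proof}[Proof of Theorem~\ref{t:3}]
The $L^2$ estimate and the smoothness statement follow from Propositions~\ref{p:A} and~\ref{p:B}. The event $\{\tau<T\}$ can be ignored, since $w$ is bounded and $y$ has bounded moments in $L^2(0,T;H^{-\beta})$. By Lemma~\ref{l:K} it remains to estimate
\[
\eta:=(1+\cK)(w-y)=w+\cK w-y^0=\rho-\cG(w\cdot\nabla w).
\]
For $|k|\le1/\delta$,
\[
\eta_k=J_{1,k}+J_{2,k}+J_{3,k}-q_k-s_k,\qquad q_k:=I_k\big[\ip{\varphi_k,w\cdot\nabla u}+\ip{e_k,w\cdot\nabla w}\big].
\]
By Lemma~\ref{l:J}, $\|J_1+J_2+J_3\|_{L^2H^{-1}}\prec\delta^2$. For the general bound we may assume $d/2-1<\beta<1$.

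Case (A). By \eqref{eq:corr} and (I2), the integrand of $q_k$ has $L^1$ norm $\prec\delta^2|k|$. With Proposition~\ref{p:sweep} we get $[\|\eta_k\|_{L^2}]\prec\delta^{17/16}|k|$. We use this for $|k|\le R$. For $|k|>R$ we use $\|w+\cK w\|_{L^2L^2}\prec\delta$ and \eqref{eq:y0}. Thus
\[
[\|\eta\|_{L^2H^{-\beta}}]\prec\delta^{17/16}R^2+\delta R^{-\beta},
\]
which is $\lesssim\delta^{1+\beta/48}$ for $R=\delta^{-1/48}$.

Case (B). The integrand of $q_k$ equals $\ip{\varphi_k,w\cdot\nabla\ub}+\ip{e_k+\varphi_k,w\cdot\nabla w}$, which is $\prec\delta^2|k|$ in modulus up to time $\tau$. So $\|q_k\|_{L^2}\prec\delta^2/|k|$. With $s=(s_k)_{|k|\le1/\delta}$ we obtain $\|P_{1/\delta}\eta+s\|_{L^2H^{-1}}\prec\delta^2$. For the modes $|k|>1/\delta$, use \eqref{eq:y0} and the boundedness of $w+\cK w$ in $L^2H^1$. Altogether,
\[
[\|\eta+s\|_{L^2H^{-\beta'}}]\prec\delta^{1+\beta'}\qquad\text{for }d/2-1<\beta'\le1 .
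\]
Proposition~\ref{p:sweep} gives $[\|s\|_{L^2H^{-2}}]\prec\delta^2$. This proves the bound in $H^{-2}$.

By \eqref{eq:op}, \eqref{eq:kernel} with $R=1/\delta$, and the inequalities of Young and H\"older,
\[
\|s\|_{L^2H^1}\lesssim_p\delta^{1-2/p}\|Z\|_{L^p}\|\nabla w\|_{L^2L^2}\qquad\text{for all }2<p<\infty .
\]
So $\|s\|_{L^2H^1}\prec\delta$. By interpolation, $[\|s\|_{L^2H^{-\beta}}]\prec\delta^{1+(1+\beta)/3}$. Both exponents $1+\beta$ and $1+(1+\beta)/3$ exceed $d/2$ when $\beta>d/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Here time norms are over $(0,T)$, and we may assume $\beta<1$. By Lemma~\ref{l:nu}, $\nu\to\nu(r)$. By the standard stability of the Navier--Stokes equations with respect to a positive viscosity, $\ub\to\ub^r$ in $L^\infty L^2\cap L^2H^1$ if $d=2$. If $d=3$, then $\ub$ is eventually smooth on $[0,T]$ and converges in every $C([0,T];H^s)$. So Theorem~\ref{t:3} applies, and it suffices to prove that $\delta^{-d/2}y\to z$.

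Let $\cG^r$ and $\cK^r$ be the operators built from $\nu(r)$ and $\ub^r$. The mild solution is
\[
z=(1+\cK^r)^{-1}z^0,\qquad z^0(t)=\chi\int_0^te^{(1+\nu(r))(t-s)\Delta}\PP(dW_s\cdot\nabla\ub^r_s).
\]
We have $\cG-\cG^r=(\nu-\nu(r))\cG\Delta\cG^r$, and $\cG\Delta$ is bounded on $L^2H^{-\beta}$. Together with the proof of Lemma~\ref{l:K}, this shows that $(1+\cK)^{-1}\to(1+\cK^r)^{-1}$ in operator norm.

It remains to show that $\delta^{-d/2}y^0\to z^0$. By \eqref{eq:m},
\[
\delta^{-d/2}b_s=\int_{-\infty}^s\eps^{-2}e^{-(s-s')/\eps^2}\,\delta^{-d/2}\Q dW_{s'} .
\]
The time kernel is an approximate identity, and $\delta^{-d/2}\Q$ converges strongly to $\chi\,\mathrm{Id}$. Also $\nabla\ub\to\nabla\ub^r$ in $L^2L^2$. Hence, for fixed $k$ and $t$, the kernel of the Wiener integral $\delta^{-d/2}y_k^0(t)$ converges in $L^2(\R;H)$ to that of $z_k^0(t)$. By \eqref{eq:y0}, the variances are bounded uniformly in $t$, and the high modes are uniformly small in $L^2(\Omega;L^2H^{-\beta})$. Dominated convergence completes the proof.
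\end{proof}

\appendix
\section{Technical tools}\label{s:app}

The following estimate is used in Section~\ref{s:est}. What matters is that the growth in $M^2t$ is polynomial.

\begin{lemma}\label{l:stokes}
Let $b$ be divergence-free, continuous in time and smooth in space, with $|b|\le M$ on $[0,t]\times\T^d$. If $\partial_sv=\Delta v+\PP(b\cdot\nabla v)$ and $v_0\in H$, then for $2\le q<\infty$,
\[
\|v_t\|_q+t^{1/2}\|\nabla v_t\|_q\lesssim_q(1+M^2t)^2\|v_0\|_q .
\]
\end{lemma}

\begin{proof}
We may assume that $v_0$ is smooth and, after increasing $M$, that $M^2t\ge1$.

Step 1: Local energy. Let $\varrho=Mt$, and let $\omega$ be the probability density on $\R^d$ proportional to $e^{-|x|/\varrho}$. For periodic $f$ put $\mathcal Af=(\omega*|f|^2)^{1/2}$, so that $\|\mathcal Af\|_q\le\|f\|_q$. With the pressure $p=\Delta^{-1}\dv\dv(b\otimes v)$,
\[
\partial_s|v|^2+2|\nabla v|^2=\dv\big(\nabla|v|^2+b|v|^2-2pv\big).
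\]
Convolve with $\omega$, use $|\nabla\omega|=\omega/\varrho$ and absorb the gradient term. This gives
\[
\partial_s(\mathcal Av)^2\le(\varrho^{-2}+M/\varrho)(\mathcal Av)^2+2\varrho^{-1}\mathcal Ap\,\mathcal Av .
\]
The operator $\Delta^{-1}\dv\dv$ is bounded on $L^q$ and commutes with translations. By the Marcinkiewicz--Zygmund theorem \cite{Gr}, it is also bounded on $L^q$ functions with values in a Hilbert space. Apply this to the translates of $b\otimes v$, with the Hilbert space $L^2(\omega)$. We get $\|\mathcal Ap\|_q\lesssim M\|\mathcal Av\|_q$. Since $\varrho^{-2}\le M/\varrho=1/t$, it follows that $\frac d{ds}\|\mathcal Av\|_q^q\lesssim t^{-1}\|\mathcal Av\|_q^q$. So $\|\mathcal Av_s\|_q\lesssim\|v_0\|_q$ for $s\le t$.

Step 2: Smoothing. Let $l=c/M\le\varrho$, with $c\in(0,1)$ small. The heat kernel on $\R^d$ at time $l^2$ is $\lesssim(\varrho/l)^d\omega$. So $|e^{l^2\Delta}f|\lesssim(\varrho/l)^{d/2}\mathcal Af$ by Jensen's inequality. Duhamel's formula on $[(s-l^2)_+,s]$ gives
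\[
\|v_s\|_q\le C(\varrho/l)^{d/2}\|v_0\|_q+CMl\sup_{s'\le t}\|v_{s'}\|_q .
\]
For small $c$ the last term is absorbed, and $\sup_{s\le t}\|v_s\|_q\lesssim(M^2t)^{d/2}\|v_0\|_q$.

Similarly, $X=\sup_{0<s\le l^2}s^{1/2}\|\nabla v_{t-l^2+s}\|_q$ satisfies $X\le C\|v_{t-l^2}\|_q+CMlX$. Hence $t^{1/2}\|\nabla v_t\|_q\lesssim(M^2t)^{(d+1)/2}\|v_0\|_q$, and $(d+1)/2\le2$.
\end{proof}

\end{document}
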